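\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\frac{\mathrm{d}^2}{\mathrm{d}x^2}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of Schimmer's inequality]{A short proof of Schimmer's spectral inequality on the semi-axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp Lieb--Thirring inequality of L.~Schimmer [J.~Spectr.~Theory \textbf{13}, 47--62 (2023)] for the operator $-\DD+V$ on the semi-axis with a Robin boundary condition. The proof consists of differentiating two explicit expressions in the eigenfunctions. It needs no eigenfunction asymptotics, no spectral theory of commuted operators and no induction. It also removes the assumption $V\in L^1(\R_+)$, and it covers the Dirichlet boundary condition and matrix-valued potentials.
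\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Lieb and Thirring \cite{LT} estimate moments of the negative eigenvalues $\lambda_j$ of a Schr\"odinger operator by an integral of its potential. For $-\DD+V$ on $L^2(\R)$ and the moment of order $\frac32$, the sharp estimate is
\begin{align}
\sum_{j\ge1}|\lambda_j|^{\frac32}\le\frac{3}{16}\int_\R V(x)^2\dd x\,.
\label{eq:line}
\end{align}
It was first deduced from a trace formula \cite{ZF,GGKM}. Laptev and Weidl \cite{LW} extended it to matrix-valued potentials, and Benguria and Loss \cite{BL00} reproved their result by the commutation method.

This note concerns the operator
\begin{align*}
H=-\DD+V(x)
\end{align*}
on $L^2(\R_+)$, where $V\in L^2(\R_+)$ is real-valued. Such a potential is a relatively compact perturbation of the free operator. Hence $H$ is self-adjoint on the functions in the Sobolev space $H^2(\R_+)$ that satisfy a given Robin or Dirichlet condition at the origin, and its negative spectrum is a finite or infinite sequence of simple eigenvalues $\lambda_1<\lambda_2<\dots<0$. We write $\varphi_j$ for the corresponding eigenfunctions. Our purpose is to give a simple proof of the following result, which is due to Schimmer \cite[Theorem 1.1]{S} for $V\in L^1(\R_+)\cap L^2(\R_+)$.

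\begin{theorem}\label{th:main}
Let $V\in L^2(\R_+)$ be real-valued and impose the boundary condition $\varphi'(0)=\sigma_0\varphi(0)$ with $\sigma_0\in\R$. Put $\sigma_j=\sigma_{j-1}+|\varphi_j(0)|^2/\norm{\varphi_j}^2$ for $j\ge1$. Then
\begin{align*}
\sum_{j\ge1}|\lambda_j|^{\frac32}+\frac14\sum_{j\ge1}(\sigma_j^3-\sigma_{j-1}^3)
\le\frac{3}{16}\int_0^\infty V(x)^2\dd x+\frac34\sum_{j\ge1}|\lambda_j|(\sigma_j-\sigma_{j-1})\,.
\end{align*}
\end{theorem}

The same argument gives the Dirichlet counterpart \cite[Theorem 1.3]{S}.

\begin{theorem}\label{th:Dir}
Let $V\in L^2(\R_+)$ be real-valued and impose the boundary condition $\varphi(0)=0$. Then
\begin{align*}
\sum_{j\ge1}|\lambda_j|^{\frac32}+\frac34\sum_{j\ge1}\frac{|\varphi_j'(0)|^2}{\norm{\varphi_j}^2}
\le\frac{3}{16}\int_0^\infty V(x)^2\dd x\,.
\end{align*}
\end{theorem}

\begin{remark}
All the series have non-negative terms and are understood in $[0,\infty]$. As in \cite{S}, both inequalities are also proved with the sums restricted to $j\le N$. Whether the assumption $V\in L^1(\R_+)$ can be dropped from Theorem \ref{th:main} was left open in \cite[Section 3]{S}.
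\end{remark}

Theorem \ref{th:main} strengthens the scalar case of an inequality of Exner, Laptev and Usman \cite{ELU}; see \cite[Section 4]{S} for this implication and for cases of equality. Lower bounds for the moment of order $\frac12$ on the semi-axis can be found in \cite{BT,W}.

The only earlier proof that we know of is the one in \cite{S}. It removes the eigenvalues one at a time by the double commutation method, using the spectral results of Gesztesy and Teschl \cite{GT}. Each step divides by $\int_x^\infty\varphi(t)^2\dd t$ for some eigenfunction $\varphi$, and $|\lambda_j|^{3/2}$ arises from an indeterminate limit as $x\to\infty$. This limit is evaluated by means of the exact asymptotics of $\varphi$, which is where $V\in L^1(\R_+)$ enters. The asymptotics must then be carried through the induction.

We do not remove any eigenvalue. We apply one transformation to $N$ eigenfunctions together and add $\eps>0$ to its denominator, which makes every limit at infinity trivial. The new potential has the same $N$ eigenvalues, but the normalised eigenfunctions now have boundary data of order $\sqrt\eps$. They can therefore be treated as if they lived on the whole line, where it suffices to complete a square. The boundary terms in the two theorems are the amount by which the transformation changes $\frac3{16}\int V^2\dd x$ in the limit $\eps\to0$.

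Both ingredients have precedents. The transformation is the classical change of norming constants of Gelfand and Levitan \cite{GL}, that is, a multiple double commutation \cite{GT}. For $N=1$ and $\eps=0$, Lemma \ref{lem:F} below is an identity in \cite[Section 3.2]{S}. The idea of completing a square with the help of a cumulative mass matrix is due to Read and Schulz \cite{RS}, who extended an argument of Benguria and Loss \cite{BL04}. The form used in Lemma \ref{lem:G} is modelled on OpenAI's proof \cite{OAI} of the sharp inequalities for moments of order between $\frac12$ and $\frac32$. From there we take the idea of differentiating a quadratic form plus a trace along a matrix path joining $\pm\diag(|\lambda_j|^{1/2})$. For the order $\frac32$ the trace is a cubic polynomial and the path is explicit. What is added here is the combination of the two ingredients through the parameter $\eps$. No result of these papers is assumed.

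Section \ref{sec:double} contains the transformation and Section \ref{sec:proof} the proofs of the two theorems. In Section \ref{sec:comp} we compare the argument with the original one and extend it to matrix-valued potentials.

\section{A regularised double commutation}\label{sec:double}

Fix the first $N$ negative eigenvalues, choose their eigenfunctions real and normalised, and put
\begin{align*}
u=(\varphi_1,\dots,\varphi_N)^\T\,,\qquad K=\diag\big(|\lambda_1|^{\frac12},\dots,|\lambda_N|^{\frac12}\big)\,.
\end{align*}
Since $\varphi_j\in H^2(\R_+)$, the functions $u$ and $u'$ are locally absolutely continuous on $[0,\infty)$ and tend to zero at infinity. Moreover
\begin{align}
u''=(V+K^2)u\,,\qquad\int_0^\infty uu^\T\dd x=I\,.
\label{eq:u}
\end{align}
Identities that involve $V$ are meant to hold almost everywhere. For $\eps>0$ we define
\begin{align*}
M(x)=\eps I+\int_x^\infty uu^\T\dd t\,,\qquad v=M^{-1}u\,,\qquad g=u\cdot v\,,\qquad W=V+2g'\,.
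\end{align*}
The symmetric matrix $M$ is of class $C^2$ and $M\ge\eps I$. Thus $v$ is well-defined, and $v$ and $v'$ are locally absolutely continuous on $[0,\infty)$.

\begin{lemma}\label{lem:v}
The function $v$ satisfies $v''=(W+K^2)v$.
\end{lemma}

\begin{proof}
Differentiating $Mv=u$ twice and using $M'=-uu^\T$ gives
\begin{align}
Mv'&=u'+gu\,,\label{eq:v1}\\
Mv''&=u''+gu'+(g'+u\cdot v')u\,.\label{eq:v2}
\end{align}
Next, $MK^2-K^2M=u'u^\T-u(u')^\T$, because both sides vanish at infinity and have the derivative $K^2uu^\T-uu^\T K^2$. Applying this identity to $v$ yields
\begin{align*}
MK^2v=K^2u+gu'-(u'\cdot v)u\,.
\end{align*}
We subtract this from \eqref{eq:v2}. Since $u\cdot v'+u'\cdot v=g'$, the result is
\begin{equation*}
M(v''-K^2v)=(V+2g')u=WMv\,.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:F}
The function $F=u'\cdot v'-u\cdot K^2v+\frac13g^3$ satisfies
\begin{align*}
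F'=\tfrac14(W^2-V^2)\,.
\end{align*}
\end{lemma}

\begin{proof}
The scalar product of \eqref{eq:v1} with $v$ reads $u\cdot v'=u'\cdot v+g^2$, so that $g'=2u'\cdot v+g^2$. By \eqref{eq:u} and Lemma \ref{lem:v} the terms with $K^2$ cancel in $F'$, and
\begin{align*}
F'&=V\,u\cdot v'+W\,u'\cdot v+g^2g'=Vg'+(2u'\cdot v+g^2)g'\\
&=Vg'+(g')^2=\tfrac14(W^2-V^2)\,.\qedhere
\end{align*}
\end{proof}

\section{The proofs of Theorem \ref{th:main} and Theorem \ref{th:Dir}}\label{sec:proof}

We have $(M^{-1})'=vv^\T$. The components of $v$ are therefore orthogonal in $L^2(\R_+)$ with squared norm $\eps^{-1}-(1+\eps)^{-1}$, which suggests rescaling them by $\sqrt\eps$. Put
\begin{align*}
w=\sqrt{2\eps}\,K^{\frac12}v\,,\qquad B=2\eps K^{\frac12}M^{-1}K^{\frac12}-K\,.
\end{align*}
Then $B$ is symmetric and
\begin{align}
w''=(W+K^2)w\,,\qquad B'=ww^\T\,.
\label{eq:wB}
\end{align}

\begin{lemma}\label{lem:G}
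The function $G=w\cdot w'+w\cdot Bw+\tr\big(\frac13B^3-K^2B\big)$ satisfies
\begin{align*}
G'\ge-\tfrac14W^2\,.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:wB} the three terms of $G$ have the derivatives
\begin{align*}
|w'|^2+W|w|^2+|Kw|^2\,,\qquad 2w'\cdot Bw+|w|^4\,,\qquad |Bw|^2-|Kw|^2\,.
\end{align*}
Their sum is $|w'+Bw|^2+\big(|w|^2+\frac12W\big)^2-\frac14W^2$.
\end{proof}

\subsection{The proof of Theorem \ref{th:main}}\label{sec:Robin}
By Lemma \ref{lem:F} and Lemma \ref{lem:G},
\begin{align*}
(F+G)'\ge-\tfrac14V^2\,.
\end{align*}
As $x\to\infty$ we have $u,u'\to0$ and $M\to\eps I$. Hence $v\to0$ and $B\to K$, and $v'\to0$ by \eqref{eq:v1}. It follows that $F\to0$ and $G\to-\frac23\tr K^3$, and integration gives
\begin{align}
F(0)+G(0)+\frac23\tr K^3\le\frac14\int_0^\infty V(x)^2\dd x\,.
\label{eq:eps}
\end{align}
Now let $\eps\to0$ in \eqref{eq:eps} and write $s=|u(0)|^2$. From $M(0)=(1+\eps)I$ and \eqref{eq:v1} we see that
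\begin{align*}
v(0)\to u(0)\,,\qquad g(0)\to s\,,\qquad v'(0)\to u'(0)+su(0)\,,\qquad B(0)\to-K\,.
\end{align*}
In particular $w(0),w'(0)\to0$ and $G(0)\to\frac23\tr K^3$. We obtain
\begin{align}
\frac43\tr K^3+|u'(0)|^2+s\,u(0)\cdot u'(0)+\frac{s^3}{3}-|Ku(0)|^2\le\frac14\int_0^\infty V(x)^2\dd x\,.
\label{eq:general}
\end{align}

For the Robin condition, $u'(0)=\sigma_0u(0)$ and $s=\sigma_N-\sigma_0$. Thus
\begin{align*}
|u'(0)|^2+s\,u(0)\cdot u'(0)+\frac{s^3}{3}=\sigma_0^2s+\sigma_0s^2+\frac{s^3}{3}=\frac13(\sigma_N^3-\sigma_0^3)\,,
\end{align*}
while $|Ku(0)|^2=\sum_{j=1}^N|\lambda_j|(\sigma_j-\sigma_{j-1})$. Multiplied by $\frac34$, inequality \eqref{eq:general} becomes
\begin{align*}
\sum_{j=1}^N|\lambda_j|^{\frac32}+\frac14\sum_{j=1}^N(\sigma_j^3-\sigma_{j-1}^3)
\le\frac{3}{16}\int_0^\infty V(x)^2\dd x+\frac34\sum_{j=1}^N|\lambda_j|(\sigma_j-\sigma_{j-1})\,.
\end{align*}
All summands are non-negative, so the theorem follows by taking $N$ to be the number of negative eigenvalues or, if that number is infinite, by letting $N\to\infty$.\qed

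\subsection{The proof of Theorem \ref{th:Dir}}
The derivation of \eqref{eq:general} is valid for either boundary condition. If $u(0)=0$, its left-hand side equals $\frac43\sum_{j=1}^N|\lambda_j|^{3/2}+\sum_{j=1}^N|\varphi_j'(0)|^2$. We multiply by $\frac34$ and conclude as before.\qed

\section{Comparison and an extension}\label{sec:comp}

\subsection{Comparison to the original proof}
The proof in \cite{S} draws on the description of the spectrum, the eigenfunctions and their norms after a double commutation, and on the asymptotic theory of Schr\"odinger equations with integrable potential. It then shows by induction that the asymptotics survive each commutation. The proof above uses only \eqref{eq:u}, the boundary condition and the fact that $u$ and $u'$ vanish at infinity. No operator is associated with $W$, and the integrability of $W$ never has to be examined, since $W^2$ cancels pointwise in $(F+G)'$. The limit $\eps\to0$ is taken only at the point $x=0$.

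The whole-line bound \eqref{eq:line} is not an input either. In fact the computation in Lemma \ref{lem:G} proves it: for orthonormal eigenfunctions on $\R$, the equations \eqref{eq:wB} hold with $W=V$, $w=(2K)^{1/2}u$ and $B=-K+\int_{-\infty}^xww^\T\dd t$, and then $G(\pm\infty)=\mp\frac23\tr K^3$.

\subsection{Matrix-valued potentials}
The inequality of \cite{ELU} allows matrix-valued potentials. Since our argument does not require the eigenvalues to be distinct, Theorem \ref{th:main} extends to that setting.

\begin{theorem}
Let $V$ be a Hermitian $n\times n$ matrix function with entries in $L^2(\R_+)$, and let $S_0$ be a Hermitian $n\times n$ matrix. Consider $-\DD+V$ on $L^2(\R_+;\C^n)$ with the boundary condition $\varphi'(0)=S_0\varphi(0)$. Let $\varphi_1,\dots,\varphi_N$ be orthonormal eigenfunctions with negative eigenvalues $\lambda_1,\dots,\lambda_N$, and put $S_N=S_0+\sum_{j=1}^N\varphi_j(0)\varphi_j(0)^*$. Then
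\begin{align*}
\sum_{j=1}^N|\lambda_j|^{\frac32}+\frac14\tr(S_N^3-S_0^3)
\le\frac{3}{16}\int_0^\infty\tr V(x)^2\dd x+\frac34\sum_{j=1}^N|\lambda_j|\,|\varphi_j(0)|^2\,.
\end{align*}
\end{theorem}

\begin{proof}
Let $u$ be the $N\times n$ matrix with rows $\varphi_j^*$, so that $u''=uV+K^2u$ and $\int_0^\infty uu^*\dd x=I$. Define $M,v,W,w,B$ as before, with $uu^*$ in place of $uu^\T$ and with the Hermitian matrix $g=u^*v$. The identities in the proof of Lemma \ref{lem:v} become
\begin{align*}
Mv'&=u'+ug\,,\\
Mv''&=u''+u'g+u(g'+u^*v')\,,\\
MK^2v&=K^2u+u'g-u(u')^*v\,.
\end{align*}
They give $v''=vW+K^2v$ and $g'=(u')^*v+v^*u'+g^2$. We also have $w''=wW+K^2w$ and $B'=ww^*$. In $F$ and $G$ we read $a\cdot b$ as $\re\tr(a^*b)$ and replace $g^3$ by $\tr g^3$. With $|\cdot|$ the Hilbert--Schmidt norm, we find
\begin{align*}
F'&=\re\tr\big(Vg'+(2(u')^*v+g^2)g'\big)=\tr\big(Vg'+(g')^2\big)=\tfrac14\tr(W^2-V^2)\,,\\
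G'&=|w'+Bw|^2+\big|w^*w+\tfrac12W\big|^2-\tfrac14\tr W^2\,.
\end{align*}
The limits at infinity and the limit of $G(0)$ are those of Section \ref{sec:Robin}. Finally, with $P=u(0)^*u(0)=S_N-S_0$ we have $u'(0)=u(0)S_0$ and $v'(0)\to u(0)(S_0+P)$ as $\eps\to0$. Hence
\begin{align*}
F(0)\to\tr\big(S_0^2P+S_0P^2+\tfrac13P^3\big)-|Ku(0)|^2
=\frac13\tr(S_N^3-S_0^3)-\sum_{j=1}^N|\lambda_j|\,|\varphi_j(0)|^2\,,
\end{align*}
and the claim follows from \eqref{eq:eps} with $\tr V^2$ in place of $V^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL00}
R.~Benguria and M.~Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. \textbf{7} (2000), 195--203.

\bibitem{BL04}
R.~Benguria and M.~Loss, \emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}, Contemp. Math. \textbf{362}, Amer. Math. Soc., 2004, 53--61.

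\bibitem{BT}
A.~Boumenir and V.~K.~Tuan, \emph{A trace formula and Schmincke inequality on the half-line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1039--1049.

\bibitem{ELU}
P.~Exner, A.~Laptev and M.~Usman, \emph{On some sharp spectral inequalities for Schr\"odinger operators on semiaxis}, Commun. Math. Phys. \textbf{326} (2014), 531--541; arXiv:1301.4986.

\bibitem{GGKM}
C.~S.~Gardner, J.~M.~Greene, M.~D.~Kruskal and R.~M.~Miura, \emph{Korteweg--de Vries equation and generalizations. VI. Methods for exact solution}, Comm. Pure Appl. Math. \textbf{27} (1974), 97--133.

\bibitem{GL}
I.~M.~Gelfand and B.~M.~Levitan, \emph{On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 309--360.

\bibitem{GT}
F.~Gesztesy and G.~Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

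\bibitem{LW}
A.~Laptev and T.~Weidl, \emph{Sharp Lieb--Thirring inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.

\bibitem{LT}
E.~H.~Lieb and W.~E.~Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.

\bibitem{OAI}
OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint dated 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{RS}
L.~Read and M.~R.~Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478 (2026).

\bibitem{S}
L.~Schimmer, \emph{Improved sharp spectral inequalities for Schr\"odinger operators on the semi-axis}, J. Spectr. Theory \textbf{13} (2023), 47--62; arXiv:1912.13264.

\bibitem{W}
R.~Weder, \emph{Reverse Lieb--Thirring inequality for the half-line matrix Schr\"odinger operator}, arXiv:2405.00799 (2024).

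\bibitem{ZF}
V.~E.~Zakharov and L.~D.~Faddeev, \emph{Korteweg--de Vries equation: a completely integrable Hamiltonian system}, Funct. Anal. Appl. \textbf{5} (1971), 280--287.

\end{thebibliography}

\end{document}
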